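\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\Sg}{\mathbb S^g}
\newcommand{\Mp}{\mathfrak M_+}
\newcommand{\Mg}{\mathfrak M_+^{g,\Delta}}
\newcommand{\bd}{\partial\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Positive solutions of equations with absorption]{Positive solutions of semilinear equations with absorption: a short proof of the Ancona--Marcus theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf ABSTRACT.} A short proof is given of the theorems of Ancona and Marcus on the equation $-\Delta u+g(x,u)=0$ in a bounded Lipschitz domain. These theorems describe the moderate solutions, their boundary traces and the conditionally removable sets. They follow from the fact that a positive moderate solution has a positive harmonic minorant, which we derive from the maximum principle and a classical property of the Green function of the Laplacian. The theorem relating arbitrary positive solutions to moderate ones is also given an elementary proof.

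\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^N$, $N\ge2$. This paper concerns the nonnegative solutions, in the sense of distributions, of
\begin{equation}\label{geq}
-\Delta u+g\circ u=0\quad\text{in }\Omega,\qquad g\circ u(x):=g(x,u(x)).
\end{equation}
Its purpose is to give simpler proofs of the four main theorems of Ancona and Marcus \cite[Theorems 1.7--1.10]{AM}, under their hypotheses.

\subsection{Assumptions}
The function $g\in C(\Omega\times\mathbb R)$ is such that each $g(x,\cdot)$ is odd, increasing, and convex on $[0,\infty)$. Hence $h(x,t):=g(x,t)/t$ is nondecreasing in $t>0$. We also assume that there is $\bar a>0$ with the following property. If $E\subset\bd$ is compact and $u$ is a positive solution of \eqref{geq} which vanishes continuously on $\bd\setminus E$, then
\begin{equation}\label{Vcond}
h\circ u\le \bar a\,\dist(\cdot,E)^{-2}\quad\text{in }\Omega .
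\end{equation}
Nonnegative solutions are subharmonic, hence locally bounded, hence in $W^{2,p}_{\rm loc}$ for all $p<\infty$. By the strong maximum principle they are either positive or identically zero.

\subsection{Potentials and Schr\"odinger equations}
Fix $x_0\in\Omega$. Let $\G$ be the Green function of $-\Delta$ in $\Omega$ and put
\[
\delta(x)=\dist(x,\bd),\qquad \psi=1\wedge\G(x_0,\cdot),\qquad \K_x(y)=\frac{\G(x,y)}{\psi(x)} .
\]
As $x\to\zeta\in\bd$, $\K_x$ converges to the Martin kernel $\K_\zeta$ \cite{HW}. Let $\Mp$ be the set of finite nonnegative Borel measures on $\bd$. For $\nu\in\Mp$, the harmonic function $\K[\nu]=\int\K_\zeta\,d\nu(\zeta)$ vanishes continuously on $\bd\setminus\operatorname{supp}\nu$. Moreover $\K[\sigma]\le\K[\nu]$ if and only if $\sigma\le\nu$.

A \emph{potential} is a function $\G[\lambda]=\int\G(\cdot,y)\,d\lambda(y)$, where $\lambda\ge0$ and $\int\psi\,d\lambda<\infty$. Every nonnegative superharmonic function is uniquely the sum of some $\K[\sigma]$ and a potential. In particular $\psi$ is a potential. See \cite{AG} for these facts. We use the maximum principle in the following form.
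\begin{itemize}
\item[(MP)] If $v\in C(\Omega)$ is dominated by a potential and $\Delta v\ge0$ in $\{v>0\}$, then $v\le0$.
\end{itemize}
We also use the standard fact that a solution can be found between a continuous subsolution and a larger continuous supersolution.

If $u$ is a positive solution of \eqref{geq} and $V=h\circ u$, then $L^Vu:=-\Delta u+Vu=0$, and $V\le\bar a\delta^{-2}$ by \eqref{Vcond}. For such $V$, Ancona \cite{An87} (see also \cite[Section 2]{An12}) proved the following. For each $\zeta\in\bd$ there is a unique positive solution $\K^V_\zeta$ of $L^Vk=0$ which vanishes continuously on $\bd\setminus\{\zeta\}$ and equals $1$ at $x_0$. It depends continuously on $\zeta$, and $u=\K^V[\mu]:=\int\K^V_\zeta\,d\mu(\zeta)$ for a unique $\mu\in\Mp$. This representation is part of the statement of Theorem \ref{T4} and is used only for that theorem.

\subsection{Moderate solutions and good measures}
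A nonnegative solution $u$ is \emph{$g$-moderate} if $\int_\Omega (g\circ u)\psi\,dx<\infty$, or equivalently if $u$ has a harmonic majorant. In this case
\begin{equation}\label{inteq}
u+\G[g\circ u]=\K[\nu]
\end{equation}
for a unique $\nu\in\Mp$, denoted by $\tr u$. This measure is the boundary trace of $u$ in the sense that
\begin{equation}\label{mtr}
\int_{\partial\Omega_n}u\varphi\,d\omega_n\to\int_{\bd}\varphi\,d\nu\qquad\forall\varphi\in C(\overline\Omega),
\end{equation}
where $\{\Omega_n\}$ is a smooth exhaustion of $\Omega$ and $\omega_n$ is the harmonic measure of $x_0$ in $\Omega_n$ \cite[Lemmas 2.2 and 3.1]{MV11}.

A measure $\nu\in\Mp$ is \emph{$g$-good} if it is the trace of a $g$-moderate solution. This solution is unique by (MP) and is denoted by $\Sg[\nu]$. Put
\[
J(\tau)=\int_\Omega(g\circ\K[\tau])\,\psi\,dx,\qquad \Mg=\{\tau\in\Mp: J(\tau)<\infty\}.
\]
The functional $J$ is increasing and convex, with $J(0)=0$. By Fatou's lemma it is weak$^*$ lower semicontinuous. The next facts are well known.

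\begin{lemma}\label{good}
{\rm(i)} Every $\tau\in\Mg$ is $g$-good.

{\rm(ii)} If $\nu$ is $g$-good and $0\le\tau\le\nu$, then $\tau$ is $g$-good and $\Sg[\tau]\le\Sg[\nu]$.

{\rm(iii)} If the $\nu_n$ are $g$-good and $\nu_n\uparrow\nu\in\Mp$, then $\nu$ is $g$-good and $\Sg[\nu_n]\uparrow\Sg[\nu]$.
\end{lemma}

\begin{proof}
Let $p=\G[g\circ\K[\tau]]$ in (i) and $p=\G[g\circ\Sg[\nu]]$ in (ii). Then $(\K[\tau]-p)_+$ is a subsolution, $\K[\tau]$ is a supersolution, and any solution between them has trace $\tau$. The inequality in (ii) follows from (MP). For (iii), use monotone convergence in \eqref{inteq}.
\end{proof}

\subsection{Main results}
A Borel set $A\subset\bd$ is \emph{$\Mg$-null} if $\tau(A)=0$ for all $\tau\in\Mg$. By convexity of $J$, these are the null sets of the capacity $C_{g,\Delta}(A)=\sup\{\tau(A):J(\tau)\le1\}$. A measure is \emph{diffuse} if it vanishes on all such sets, and \emph{singular} if it is carried by one of them. Each $\mu\in\Mp$ is uniquely the sum of a diffuse measure $\mu_d$ and a singular one.

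A compact set $F\subset\bd$ is \emph{conditionally $g$-removable} if $0$ is the only nonnegative $g$-moderate solution vanishing continuously on $\bd\setminus F$. The \emph{$\Delta_2$ condition} means that $g(x,2t)\le Cg(x,t)$ on $\Omega\times\mathbb R_+$ for some constant $C$.

Here are the four theorems of \cite{AM}.

\begin{theorem}\label{T1}
The conditionally $g$-removable compact subsets of $\bd$ are exactly the $\Mg$-null ones.
\end{theorem}

\begin{theorem}\label{T2}
Every positive $g$-moderate solution has the form $u=\lim\Sg[\mu_1+\dots+\mu_n]$ with $\mu_n\in\Mg$. Under the $\Delta_2$ condition, $u=\lim\Sg[\nu_n]$ for an increasing sequence $\{\nu_n\}\subset\Mg$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\mu\in\Mp$.

{\rm(i)} If $\mu$ is $g$-good, then it is diffuse.

{\rm(ii)} If $\mu$ is diffuse, then $f\mu$ is $g$-good for some Borel function $f:\bd\to(0,1]$.

{\rm(iii)} Under the $\Delta_2$ condition, $\mu$ is $g$-good if and only if it is diffuse.
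\end{theorem}

\begin{theorem}\label{T4}
Let $u$ be any positive solution of \eqref{geq}, and write $u=\K^V[\mu]$ with $V=h\circ u$. If $\mu$ is not singular, there is a positive $g$-moderate solution $v\le u$ such that $\mu_d\ll\tr v$.
\end{theorem}

For $g(t)=|t|^{q-1}t$ and $C^2$ domains, Theorems \ref{T1}--\ref{T3} go back to Le Gall, Dynkin--Kuznetsov and Marcus--V\'eron; see \cite{LG,DK,MV01} and the references in \cite{AM}. Theorem \ref{T4} has its origin in the work of Marcus \cite{Ma}. More recently, Bogdan and Hansen \cite{BH} characterized solvability in a very general setting, by an integrability condition which holds outside a thin subset of $\Omega$. The difficulty in the theorems above is that the definition of $\Mg$ allows no exceptional set. We know of no earlier proof of them in this generality other than that of \cite{AM}.

The proof in \cite{AM} rests on the boundary theory of the operators $L^V$ with $V\le\bar a\delta^{-2}$. It uses their Martin representation, boundary Harnack principle and relative Fatou theorem, the theory of $L^V$ regular points, and a chain of comparisons of Green and Martin kernels.

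None of this is needed here for Theorems \ref{T1}--\ref{T3}. It is replaced by Proposition \ref{key}, in which the maximum principle gives an inequality $M\le C+M/2$ for the quantity $M$ to be bounded. For Theorem \ref{T4} we need, besides the representation in its statement, only the interior Harnack inequality for $L^V$.

We keep from \cite{AM} the overall reduction, and the idea of restricting the trace to a compact set so that \eqref{Vcond} applies. Other borrowed arguments are credited where they occur. The supplementary results of \cite{AM}, including its appendix, are not treated.

\section{A measure theoretic decomposition}

\begin{lemma}\label{exh}
Let $\mu\in\Mp$. Suppose that every nonzero $\mu'\in\Mp$ with $\mu'\le\mu$ dominates a nonzero element of $\Mg$. Then $\mu=\sum_{n\ge1}\mu_n$ with $\mu_n\in\Mg$.
\end{lemma}

\begin{proof}
Choose successively $\mu_n\in\Mg$ with $\mu_n\le\mu-\sum_{j<n}\mu_j$, of mass at least half the supremum of the possible masses. These masses tend to $0$. So $\mu-\sum\mu_n$ dominates no nonzero element of $\Mg$, and must vanish.
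\end{proof}

The first paragraph of the next proof is the usual proof of Rainwater's lemma \cite{Ra}. It replaces \cite[Section 2]{AM}. We recall the minimax theorem \cite{Fan}: if $X$ is compact and convex, $Y$ is convex, and $B:X\times Y\to\mathbb R$ is affine in each variable and continuous in the first, then $\inf_Y\max_XB=\max_X\inf_YB$.

\begin{proposition}\label{diff}
If $\mu\in\Mp$ is diffuse, then $\mu=\sum_{n\ge1}\mu_n$ with $\mu_n\in\Mg$. Moreover $f\mu\in\Mg$ for some Borel function $f:\bd\to(0,1]$.
\end{proposition}

\begin{proof}
Suppose that $0\le\mu'\le\mu$ and that $\mu'$ dominates no nonzero element of $\Mg$. Then $\mu'\perp\tau$ for every $\tau$ in the weak$^*$ compact convex set $X=\{\tau\in\Mp:\tau(\bd)\le1,\ J(\tau)\le1\}$. Put
\[
B(\tau,\varphi)=\int\varphi\,d\tau+\int(1-\varphi)\,d\mu',\qquad \varphi\in Y:=C(\bd;[0,1]).
\]
Since $\inf_YB(\tau,\cdot)=0$ for each $\tau\in X$, there are $\varphi_n\in Y$ with $B(\cdot,\varphi_n)\le2^{-n}$ on $X$. Thus $\varphi_n\to1$ $\mu'$-a.e., while $\varphi_n\to0$ $\tau$-a.e.\ for every $\tau\in X$. Each element of $\Mg$ has a positive multiple in $X$, so the set $\{\varphi_n\to1\}$ is $\Mg$-null. Hence $\mu'=0$, and Lemma \ref{exh} applies.

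Now let $\tau=\sum2^{-n}(1+J(\mu_n))^{-1}\mu_n$. By convexity and lower semicontinuity, $J(\tau)\le1$. Since $\tau\le\mu$ and $\mu\ll\tau$, we have $\tau=f\mu$ with $0<f\le1$.
\end{proof}

\section{Classical estimates of the Green function}

The estimates of this section are essentially known; see \cite{Bo,Ha}. We include a proof which covers all $N\ge2$.

We use the boundary Harnack principle for the Laplacian \cite{An78,JK}. It provides $\Lambda,C\ge1$ and $r_0>0$ with the following property. Let $\xi\in\bd$ and $r\le r_0$, and let $v_1,v_2$ be positive harmonic functions in $\Omega\cap B(\xi,\Lambda r)$ which vanish continuously on $\bd\cap B(\xi,\Lambda r)$. Then $\sup(v_1/v_2)\le C\inf(v_1/v_2)$ on $\Omega\cap B(\xi,r)$.

\begin{lemma}\label{green}
There is $C_0=C_0(\Omega,x_0)$ such that:

{\rm(a)} $\K_x(y)\le C_0\K_z(y)$ if $x,z\in\overline\Omega$, $y\in\Omega$ and $|z-y|\le3|x-y|$.

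{\rm(b)} $\int_{\Omega\cap B(x,r)}\K_x\psi\,dy\le C_0r^2$ if $x\in\Omega$ and $\delta(x)\le r\le\diam\Omega$.

{\rm(c)} $\G(x,y)\K_\zeta(y)\le C_0\K_\zeta(x)\big(\K_x(y)+\K_\zeta(y)\big)\psi(y)$ if $x,y\in\Omega$ and $\zeta\in\bd$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa(\Omega,x_0)>0$ be small.

(a) By continuity it suffices to treat $x,z\in\Omega\setminus\{y\}$ with $s:=|z-y|\le4|x-y|$. Put $f=\G(\cdot,y)/\psi$. Then $f(x')\le Cf(x'')$ whenever $|x'-x''|\le\kappa|x'-y|$. This follows from Harnack's inequality if $\delta(x')\ge2\kappa|x'-y|$, and from the boundary Harnack principle otherwise.

Any $x'\in\Omega$ with $s/4\le|x'-y|\le s$ can be joined to $z$ in $\Omega\setminus B(y,cs)$ by a path of length at most $Cs$. For small $s$, this is seen by flattening the boundary with a bi-Lipschitz map. For other $s$, take a path of bounded length and use the first case to divert it around $y$. Chaining along the path gives $f(x')\le Cf(z)$, which settles the case $|x-y|\le s$.

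In particular $\G(\cdot,y)\le Cf(z)\psi$ on $\Omega\cap\partial B(y,s)$. As $\psi$ is superharmonic, this inequality extends to $\Omega\setminus B(y,s)$.

(b) Given $y\in\Omega\cap B(x,r)$, $y\ne x$, put $s=\kappa|x-y|$. There is $z\in\Omega$ with $|z-y|=s$ and $\psi(z)\ge\psi(y)$. Indeed, if $|y-x_0|\le s$, then $\psi=1$ on $\overline B(y,s)$. Otherwise $\G(x_0,\cdot)$, extended by zero, is subharmonic near $\overline B(y,s)$, and we take a point where it attains its maximum on the sphere. By (a),
\[
\K_x(y)\psi(y)\le C\,\K_z(y)\psi(z)=C\,\G(z,y).
\]
If $N\ge3$, this is at most $C|x-y|^{2-N}$. If $N=2$, it is at most $C\log(Cr/|x-y|)$, by comparison with the Green function of the exterior of a disc of radius $cr$ contained in $B(x,2r)\setminus\Omega$. Integrating in $y$ gives (b).

(c) Let $z\in\Omega$. If $|x-z|\le2|x-y|$, then (a) gives $\K_y(x)\le C\K_z(x)$, that is,
\[
\G(x,y)\le C\,\K_z(x)\psi(y).
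\]
Otherwise $|x-z|\le2|y-z|$, and (a) gives $\K_y(z)\le C\K_x(z)$, that is,
\[
\K_z(y)\le C\,\K_z(x)\psi(y)/\psi(x).
\]
In both cases (c) holds with $z$ in place of $\zeta$. Now let $z\to\zeta$.
\end{proof}

\section{Harmonic minorants of moderate solutions and $g$-good measures}

The following linear statement is the main step. Note that no growth condition is imposed on $V$. In the proof, Step 2 is an analytic form of a stopping time argument of the kind used for Khas'minskii's lemma \cite{Kh} and the John--Nirenberg inequality. Step 3 uses the nearest point device from the classical boundedness principle for potentials.

\begin{proposition}\label{key}
Let $V,u\in C(\Omega)$ be nonnegative, and suppose that $u+\G[Vu]=\K[\nu]$ with $0\ne\nu\in\Mp$. Then there are $\eta>0$ and a compact set $F\subset\bd$ with $\nu(F)>0$ such that the following holds. If $a>0$ and $W$ is a Borel function with
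\[
0\le W\le V,\qquad W\le a\dist(\cdot,F)^{-2},
\]
then
\begin{equation}\label{keyest}
\int_\Omega\K_xW\psi\,dy\le8aC_0+\eta^{-1}\qquad\forall x\in\overline\Omega .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $\eta$ and $F$.} For $\eta>0$, let $q_\eta$ solve
\begin{equation}\label{qeq}
(-\Delta+\eta V)q_\eta=\eta V\psi,\qquad 0\le q_\eta\le\psi .
\end{equation}
It exists because $0$ is a subsolution and $\psi$ is a supersolution. Being superharmonic and dominated by $\psi$, it is a potential:
\[
q_\eta=\G[m_\eta],\qquad m_\eta:=\eta V(\psi-q_\eta).
\]
As $\eta\to0$, we have $q_\eta\to0$ pointwise. Indeed $|\Delta q_\eta|\le\eta V$, so the $q_\eta$ are locally equicontinuous, and every limit function is harmonic and lies between $0$ and $\psi$.

Put $\Phi_\eta(\zeta)=\int_\Omega\K_\zeta m_\eta\,dy$ for $\zeta\in\bd$. By the symmetry of $\G$,
\[
\int\Phi_\eta\,d\nu=\int_\Omega\big(u+\G[Vu]\big)m_\eta\,dy\le\int_\Omega Vu\,(\eta\psi+q_\eta)\,dy .
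\]
Since $Vu\psi$ is integrable, the right side tends to $0$ with $\eta$. We may therefore fix $\eta$ so that
\[
F:=\{\zeta\in\bd:\Phi_\eta(\zeta)\le1/(2C_0)\}
\]
has positive $\nu$-measure. By Fatou's lemma, $F$ is compact.

\emph{Step 2: an estimate on $F$.} By monotone convergence we may assume that $W$ has compact support in $\Omega$. Then $p:=\G[W\psi]$ is continuous, and by (MP),
\[
M:=\sup_\Omega\frac p\psi=\sup_{x\in\Omega}\int_\Omega\K_xW\psi\,dy<\infty .
\]
We have
\[
(-\Delta+\eta V)p=W\psi+\eta Vp\le(\eta^{-1}+M)\,\eta V\psi .
\]
Comparing with \eqref{qeq}, we obtain from (MP) that $p\le(\eta^{-1}+M)q_\eta$.

For $\zeta\in\bd$, the functions $\K_\zeta\wedge n\psi$ are potentials $\G[\lambda_n]$ which increase to $\K_\zeta$. Integrate the last inequality against $\lambda_n$, use the symmetry of $\G$, and let $n\to\infty$. This gives
\begin{equation}\label{onF}
\int_\Omega\K_\zeta W\psi\,dy\le(\eta^{-1}+M)\Phi_\eta(\zeta)\le\frac{\eta^{-1}+M}{2C_0}\qquad\forall\zeta\in F.
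\end{equation}

\emph{Step 3: the estimate in $\Omega$.} Given $x\in\Omega$, let $\zeta$ be a point of $F$ nearest to $x$, and let $r=|x-\zeta|\ge\delta(x)$. In $B(x,r/2)$ we have $W\le4a/r^2$. For $y$ outside this ball we have $|\zeta-y|\le3|x-y|$. So Lemma \ref{green}(a),(b) and \eqref{onF} give
\[
\int_\Omega\K_xW\psi\,dy\le4aC_0+C_0\int_\Omega\K_\zeta W\psi\,dy\le4aC_0+\frac{\eta^{-1}+M}2 .
\]
Taking the supremum over $x$, we find $M\le8aC_0+\eta^{-1}$. This is \eqref{keyest} for $x\in\Omega$, and Fatou's lemma extends it to $x\in\bd$.
\end{proof}

The next statement contains \cite[Theorem 5.1]{AM}, and is implicit in the proof given there. To deduce it from \eqref{keyest} we use two known arguments: the usual application of the inequality in Lemma \ref{green}(c) (see \cite{Ha,FNV}), and the exponential lower bound for solutions of Schr\"odinger equations (see \cite{GV}).

\begin{theorem}\label{minor}
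Let $u$ be a positive $g$-moderate solution with trace $\nu$. Then there are $c\in(0,1]$ and a compact set $F\subset\bd$ with $\nu(F)>0$ such that
\[
u\ge c\,\K[\mathbf 1_F\nu]\quad\text{in }\Omega .
\]
In particular $\nu$ dominates the nonzero measure $c\mathbf 1_F\nu\in\Mg$.
\end{theorem}

\begin{proof}
Take $\eta$ and $F$ from Proposition \ref{key}, applied with $V=h\circ u$. Put
\[
H=\K[\mathbf 1_F\nu],\qquad w=\Sg[\mathbf 1_F\nu],\qquad W=h\circ w .
\]
Since $0<w\le u$, we have $W\le V$. Since $w\le H$, the solution $w$ vanishes continuously on $\bd\setminus F$, and \eqref{Vcond} gives $W\le\bar a\dist(\cdot,F)^{-2}$. Thus \eqref{keyest} holds with $a=\bar a$.

By Lemma \ref{green}(c), $\G[W\K_\zeta]\le b\,\K_\zeta$ for all $\zeta\in\bd$, where $b=2C_0(8\bar aC_0+\eta^{-1})$. Integrating in $\zeta$ gives
\[
\theta:=\G[WH]/H\le b .
\]
From $\Delta H=0$ and $\Delta(H\theta)=-WH$, we see that $v:=He^{-\theta}$ satisfies
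\[
\Delta v=(W+|\nabla\theta|^2)\,v\ge Wv .
\]
Also $\Delta w=Ww$, and $v-w$ is dominated by the potential $H-w$. By (MP), $u\ge w\ge v\ge e^{-b}H$.

With $c=e^{-b}$, it follows that $J(c\mathbf 1_F\nu)\le\int_\Omega(g\circ u)\psi\,dx<\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}--\ref{T3}]
By Lemma \ref{good}(ii) and Theorem \ref{minor}, every $g$-good measure $\nu$ satisfies the hypothesis of Lemma \ref{exh}. Hence
\begin{equation}\label{sum}
\nu=\sum_{n\ge1}\mu_n,\qquad\mu_n\in\Mg .
\end{equation}
This proves Theorem \ref{T3}(i). Under the $\Delta_2$ condition, $\Mg$ is closed under addition, because $g(x,s+t)\le g(x,2s)+g(x,2t)$ for $s,t\ge0$. So both parts of Theorem \ref{T2} follow from \eqref{sum} and Lemma \ref{good}(ii),(iii).

Theorem \ref{T3}(ii) follows from Proposition \ref{diff} and Lemma \ref{good}(i). Under the $\Delta_2$ condition, the same proposition shows that a diffuse measure is an increasing limit of elements of $\Mg$. It is then $g$-good by Lemma \ref{good}(i),(iii). This proves Theorem \ref{T3}(iii).

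Finally, let $F\subset\bd$ be compact. If $\tau(F)>0$ for some $\tau\in\Mg$, then $\Sg[\mathbf 1_F\tau]$ is a positive $g$-moderate solution. It is dominated by $\K[\mathbf 1_F\tau]$, so it vanishes continuously on $\bd\setminus F$.

Conversely, let $F$ be $\Mg$-null, and let $u\ge0$ be a $g$-moderate solution vanishing continuously on $\bd\setminus F$. Then $\tr u$ is carried by $F$, by \eqref{mtr}, and is diffuse, by Theorem \ref{T3}(i). Hence $\tr u=0$ and $u=0$.
\end{proof}

\section{Moderate minorants of positive solutions}

As in \cite{Ma,AM}, we consider a supersolution of the form $u\wedge\K[\tau]$. The next lemma replaces the relative Fatou theorems used there. Its proof uses two classical devices from the work of Carleson and of Hunt and Wheeden (see \cite{HW,JK}): translation of the boundary, and Carleson's estimate. Inequality \eqref{low} below is a variant of a lower bound for $\K^V_\zeta$ which is obtained in \cite[Section 3]{An12} from the boundary Harnack principle for $L^V$.

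We recall that a continuous subharmonic function $k\ge0$ in $B(x,\rho)$ satisfies
\begin{equation}\label{mean}
k(x)^\alpha\le C(N,\alpha)\,\rho^{-N}\int_{B(x,\rho)}k^\alpha\,dy\qquad\forall\alpha>0 .
\end{equation}
This is \cite[Theorem 9.20]{GT}, applied to mollifications of $k$.

\begin{lemma}\label{overlap}
Let $V\in C(\Omega)$ satisfy $0\le V\le\bar a\delta^{-2}$, and let $0\ne\tau\in\Mp$. Then $\K^V[\tau]\wedge\K[\tau]$ is not dominated by any potential.
\end{lemma}

\begin{proof}
Choose a small open coordinate cylinder $T$, with upward unit vector $e$, such that $\Sigma=\bd\cap T$ is a Lipschitz graph, $D=\Omega\cap T$ is the part of $T$ above it, and $\tau(\Sigma)>0$. For small $r>0$ we have $\overline D+re\subset\Omega$, and $\delta(\xi+re)\ge cr$ for $\xi\in\Sigma$. Let $\omega^x$ be the harmonic measure of $x$ in $D$. Fix $x_1\in D$ and put
\[
I_r(f)=\int_\Sigma f(\xi+re)\,d\omega^{x_1}(\xi).
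\]

\emph{Step 1: $I_r(p)\to0$ as $r\to0$, for every potential $p=\G[\lambda]$.} Write $p=p_1+p_2$, where $p_1$ is the potential of the restriction of $\lambda$ to a large compact neighborhood of $x_1$ in $\Omega$. As $p_1$ vanishes continuously on $\bd$, $I_r(p_1)\to0$. As $p_2(\cdot+re)$ is nonnegative and superharmonic near $\overline D$,
\[
I_r(p_2)\le p_2(x_1+re)\to p_2(x_1).
\]
The last number can be made arbitrarily small by enlarging the compact set.

\emph{Step 2: a lower bound for the kernels.} Fix $\zeta\in\Sigma$, let $k$ be either $\K_\zeta$ or $\K^V_\zeta$, and put $\Sigma_r=\Sigma\cap B(\zeta,2r)$. We claim that for some $c_\zeta>0$ and all small $r$,
\begin{equation}\label{low}
k(\xi+re)\,\omega^{x_1}(\Sigma_r)\ge c_\zeta\qquad\forall\xi\in\Sigma_r .
\end{equation}

Since $V\le\bar a\delta^{-2}$, Harnack's inequality holds for $k$ in the balls $B(y,\delta(y)/2)$ with a uniform constant. A chain of such balls gives, for some $\beta>0$,
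\[
k(y)\le C\,(r/\delta(y))^\beta\,k(\xi+re)\qquad\forall y\in\Omega\cap B(\zeta,2r).
\]
Extended by zero, $k$ is continuous and subharmonic in $\mathbb R^N\setminus\{\zeta\}$. Also $\int_{\Omega\cap B(\zeta,2r)}(r/\delta)^{1/2}dy\le Cr^N$. So \eqref{mean}, with $\alpha=1/(2\beta)$ and $\rho=r/2$, shows that $k\le Ck(\xi+re)$ on $\partial B(\zeta,r)$.

By the exterior cone condition and Harnack's inequality, $\omega^x(\Sigma_r)\ge c$ for $x\in D\cap\partial B(\zeta,r)$; see \cite{HW,JK}. Let $b$ be the maximum of $k$ on the compact set $\partial D\setminus\Sigma$. The maximum principle gives
\[
k(x)\le b+Ck(\xi+re)\,\omega^x(\Sigma_r)\qquad\forall x\in D\setminus\overline B(\zeta,r).
\]
The function $k$ is unbounded near $\zeta$; otherwise it would vanish identically, since points are polar. Fix $x\in D$ with $k(x)\ge b+1$. For $r<|x-\zeta|$, the last inequality and Harnack's inequality $\omega^x\le C_x\,\omega^{x_1}$ yield \eqref{low}.

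\emph{Step 3: conclusion.} By \eqref{low}, $\liminf_{r\to0}I_r(\K^V_\zeta\wedge\K_\zeta)>0$ for every $\zeta\in\Sigma$. Hence, by Fubini's theorem and Fatou's lemma,
\[
\liminf_{n\to\infty}I_{1/n}\big(\K^V[\tau]\wedge\K[\tau]\big)\ge\int_\Sigma\liminf_{n\to\infty}I_{1/n}(\K^V_\zeta\wedge\K_\zeta)\,d\tau(\zeta)>0 .
\]
In view of Step 1, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Proposition \ref{diff} there is $\tau=f\mu_d\in\Mg$ with $0<f\le1$. Put
\[
s=u\wedge\K[\tau],\qquad p=\G[g\circ\K[\tau]] .
\]
The continuous function $s+p$ is superharmonic. Indeed, in the open set $\{u<\K[\tau]\}$ we have $-\Delta(s+p)=g\circ\K[\tau]-g\circ u\ge0$. At every other point, $s+p$ equals its superharmonic majorant $\K[\tau]+p$. Therefore
\[
s+p=\K[\sigma]+P,
\]
where $\sigma\in\Mp$ and $P$ is a potential.

Since $\K[\sigma]-\K[\tau]\le p$, (MP) gives $\sigma\le\tau$. So $v=\Sg[\sigma]$ exists. Since $v-u\le\K[\sigma]-s\le p$, (MP) also gives $v\le u$.

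Suppose that $\sigma(A)=0$, and let $\tau'=\mathbf 1_A\tau$. As $\tau'\le\tau\le\mu$,
\[
\K^V[\tau']\wedge\K[\tau']\le s\wedge\K[\tau']\le\big(\K[\sigma]\wedge\K[\tau']\big)+P .
\]
The right side is a potential, because $\sigma\perp\tau'$. By Lemma \ref{overlap}, $\tau'=0$, that is, $\mu_d(A)=0$. Thus $\mu_d\ll\sigma=\tr v$. Since $\mu_d\ne0$, the solution $v$ is positive.
\end{proof}

\end{document}
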